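# Shuffle realizations of Yangians for all basic Lie superalgebras and all Dynkin diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra or a basic classical Lie superalgebra, with an arbitrary Dynkin diagram. We identify the positive half of its Yangian, and the Drinfeld–Gavarini dual of that half, with explicit shuffle algebras over $\mathbb C[\hbar]$, and we obtain PBW bases. We also determine the trigonometric shuffle algebra in the same generality. For $F(4)$ the answer involves a second-order vanishing condition in eleven variables.

## 1. Introduction

For $\mathfrak{sl}(m|n)$ with any Dynkin diagram, Tsymbaliuk [T2] described three algebras by Feigin–Odesskii wheel conditions [FO] and divisibility conditions:

- **(A)** the positive half of the Yangian, over $\mathbb C[\hbar]$;
- **(B)** its Drinfeld–Gavarini dual;
- **(C)** the trigonometric shuffle algebra generated by functions of one variable.

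We solve all three problems for all simple Lie algebras and basic classical Lie superalgebras, with every Dynkin diagram. The table lists the best previous results known to me.

| | Previously known | New here |
|---|---|---|
| (A) | $\mathfrak{sl}(m\vert n)$ [T1, T2]; $B_n,C_n,D_n,G_2$ [HT1, HT2] | $\mathfrak{osp}(m\vert 2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$; $F_4,E_6,E_7,E_8$ |
| (B) | the same cases; a shuffle model in types $ADE$ [JN] | $\mathfrak{osp}(m\vert 2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$; $F_4$ |
| (C) | $\mathfrak{sl}(m\vert n)$ [T2]; simple Lie algebras [NT1]; $D(2,1;\alpha)$ [FH]; $\mathfrak{osp}(m\vert 2n)$ [NT2] | $F(4)$, $G(3)$ |

Neguţ and Tsymbaliuk [NT2] found a second-order condition in seven variables, the "scary wheel". It is the case $N=1$ of our double wheel. The case $N=2$ is new.

Our Yangians are defined by explicit Drinfeld-type relations, which are the usual ones for Lie algebras and for $\mathfrak{sl}(m|n)$. Section 9 proves a triangular decomposition of the whole Yangian. Drinfeld presentations for $\mathfrak{osp}$ and $D(2,1;\alpha)$ appear in [M, FT, LZ]. We do not use them, and we make no comparison with RTT presentations.

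**Method.** We bound the wheel space by letting a loop algebra act on its reduction modulo $\hbar$ through contour integrals. This idea comes from Feigin–Stoyanovsky [FS] and Enriquez [E], and Lemma 6 is of the kind found in [SV]. The higher Serre relations are handled by a residue version of odd reflections, which Yamane [Y] used to find such relations. One regularity condition replaces the type-dependent specialization maps of [T2, HT1, HT2]. Beyond standard structure theory, the only result we quote is the Serre presentation [Z].

## 2. Definitions and results

### 2.1. The Lie superalgebra

Let $\mathfrak g$ be a complex simple Lie algebra or one of $\mathfrak{sl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$. Fix any simple roots $\alpha_i$ $(i\in I)$, with parities $|i|$, and put $c_{ij}=(\alpha_i,\alpha_j)$. Distinct vertices are *adjacent* if $c_{ij}\ne0$. A vertex is *white* if it is even, *grey* if it is isotropic, and *black* otherwise. If $j$ is adjacent to a black vertex $b$, then $c_{bj}=-c_{bb}$.

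The positive nilpotent subalgebra $\mathfrak n$ is graded by the free monoid on the $\alpha_i$. Its nonzero weight spaces $\mathfrak n_\beta$, $\beta\in\Delta^+$, are one-dimensional. We write $|\beta|$ for the height of a weight. All brackets are superbrackets.

Let $\tilde{\mathfrak n}$ be the free Lie superalgebra on the $e_i$, and let $\mathfrak r=\ker(\tilde{\mathfrak n}\to\mathfrak n)$.

**Serre presentation** (Serre; Zhang [Z, §3.2]). *The ideal $\mathfrak r$ is generated by explicit homogeneous Serre elements, each of which has one of the following weights.*

| Type | Full subdiagram | Weight |
|---|---|---|
| S0 | $c_{ij}=0$, possibly $i=j$ | $\alpha_i+\alpha_j$ |
| S1 | $i$ not grey, $j$ adjacent to $i$ | $(1-2c_{ij}/c_{ii})\alpha_i+\alpha_j$ |
| S2 | $j\overset{1}{-}t\overset{-N}{-}k$; $N\in\{1,2,3\}$; $j$ grey if $N>1$ | $N\alpha_j+(N+1)\alpha_t+\alpha_k$ |
| S3 | triangle with $c_{ij}+c_{jt}+c_{ti}=0$ | $\alpha_i+\alpha_j+\alpha_t$ |
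| S4 | $b\overset{2}{-}t\overset{-3}{-}k$; $b$ black | $2\alpha_b+2\alpha_t+\alpha_k$ |
| S5 | $i\overset{-2}{-}j\overset{-1}{-}t\overset{3}{-}k$; $j$ white, $c_{jj}=2$ | $\alpha_i+2\alpha_j+2\alpha_t+\alpha_k$ |
| S6 | $i\overset{-N}{-}j\overset{-N}{-}t\overset{N+1}{-}k$; $N\in\{1,2\}$; $j,k$ white, $c_{jj}=2N$, $c_{kk}=-2N-2$ | $\alpha_i+(N+1)\alpha_j+(2N+1)\alpha_t+N\alpha_k$ |

Here $t$ is grey and the edges are labelled by the $c_{ij}$. The values in each subdiagram are given up to a common factor $\kappa\ne0$. In Zhang's numbering, S2 comprises cases 1–4, 9, 11, and S3 comprises 6, 10, 13, 14. Type S4 is case 12, S5 is case 8, and S6 comprises 5 and 7. Our proofs use only these weights.

### 2.2. The shuffle algebra

Put $\eta=\hbar/2$. Set $\Omega_{ij}=\varnothing$ if $c_{ij}=0$, $\Omega_{bb}=\{2c_{bb},-c_{bb}\}$ for black $b$, and $\Omega_{ij}=\{c_{ij}\}$ otherwise. Define
$$\zeta_{ij}(z)=\prod_{c\in\Omega_{ij}}\Big(1+\frac{c\eta}{z}\Big),\qquad m_{ij}=|\Omega_{ij}|-\delta_{ij},\qquad \tilde\zeta_{ij}(z)=z^{m_{ij}}\zeta_{ij}(z).$$
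In every case $\zeta_{ij}(z)=1+c_{ij}\eta/z+O(\hbar^2)$.

An element $F\in V_\beta$ is a family of functions indexed by the words $w=i_1\dots i_n$ of weight $\beta$, of the form
$$F_w=\frac{P(x_1,\dots,x_n)}{\prod_{a<b}(x_a-x_b)^{m_{i_ai_b}}},\qquad P\in\mathbb C[\hbar,x_1,\dots,x_n].$$
We call $i_a$ the *colour* of $x_a$. We require *supersymmetry*: interchanging neighbouring letters $i,j$ together with their variables multiplies the function by $(-1)^{|i||j|}$. Thus the *numerator* $P$ is symmetric in each colour, and is independent of $w$ up to sign and relabelling.

The space $V=\bigoplus V_\beta$ is an associative algebra under
$$(F*G)_w=\sum_{S\sqcup S'=\{1,\dots,n\}}\pm\,F_{w_S}(x_S)\,G_{w_{S'}}(x_{S'})\prod_{a\in S,\ b\in S'}\zeta_{i_ai_b}(x_a-x_b),$$
with Koszul signs. Numerators multiply by the same rule, up to signs, with $\tilde\zeta$ in place of $\zeta$. The simple poles between variables of equal colour cancel by symmetry. The quotient $V/\hbar V$ is supercommutative.

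A **wheel** is a locus given by a cycle of distinct variables $x_{a_1}\to\dots\to x_{a_p}\to x_{a_1}$ and equations
$$x_{a_{s+1}}=x_{a_s}+c_s\eta,\qquad c_s\in\Omega_{i_{a_s}i_{a_{s+1}}},\qquad \textstyle\sum_s c_s=0.$$
We require that no two variables of equal colour coincide identically on it.

Write $i(p)$ for a variable of colour $i$ specialized to $u+p\kappa\eta$. For a subdiagram S6, a **double wheel** is a locus
$$i(0);\quad j(-N),\dots,j(N);\quad t(-2N),\dots,t(2N);\quad k(1-N),\dots,k(N-1),$$
where each string has step $2$. It involves $4N+3$ variables. In both definitions all other variables are free, as is $u$.

Let $W^\flat\subset V$ consist of the elements whose numerators vanish on all wheels. Let $W\subset W^\flat$ consist of those for which, in addition, $P$ and all $\partial P/\partial x_a$ vanish on all double wheels.

Call $F$ **regular** if, for every partition $B$ of its variables into blocks,
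$$F_w(u_{B(1)}+\hbar v_1,\dots,u_{B(n)}+\hbar v_n)\in\mathbb C(u,v)(\hbar)\tag{1}$$
has no pole at $\hbar=0$. Here $B(a)$ is the block containing $a$. Put
$$W^{\rm reg}=\{F\in W: F\text{ is regular}\},\qquad \mathbf W=\bigoplus_\beta\hbar^{|\beta|}W_\beta .$$

### 2.3. The Yangian

Let $T$ be the free $\mathbb C[\hbar]$-superalgebra on generators $e_{i,r}$ $(r\ge0)$ of parity $|i|$. It has even derivations $p_{i,r}:e_{j,s}\mapsto\delta_{ij}e_{j,r+s}$. Define $Y^+$ as the quotient by the smallest ideal that is stable under these derivations and contains the following relations.

**(Y1)** If $c_{ij}=0$, then $[e_{i,r},e_{j,s}]=0$. Otherwise, unless $i=j$ is black,
$$[e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=c_{ij}\eta\,\big(e_{i,r}e_{j,s}+(-1)^{|i||j|}e_{j,s}e_{i,r}\big).$$

**(Y2)** The Serre elements vanish on the $e_{i,0}$. The derivations turn these into the usual Serre relations, symmetrized in the modes of each colour.

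**(Y3)** For $b$ black and $j$ adjacent to $b$, write $a=c_{bb}\eta$, $b_r=e_{b,r}$, $j_r=e_{j,r}$. Then
$$[b_2,b_0]-[b_1,b_1]=a(b_1b_0-b_0b_1)+2a^2b_0^2,\qquad [b_1,b_0^2]=4a\,b_0^3,$$
$$[[b_0,b_1],j_0]-[[b_0,b_0],j_1]=-a\big(3b_0^2j_0+2(-1)^{|j|}b_0j_0b_0+3j_0b_0^2\big).$$

For each $(\beta,r)\in\Delta^+\times\mathbb N$, choose any Lie monomial spanning $\mathfrak n_\beta$ and give its letters any modes with sum $r$. Call the result $e_{\beta,r}$, and order these elements in any way. A *PBW monomial* $E$ is an ordered product of them with no odd factor repeated. Let $\ell(E)$ be its number of factors. The *Drinfeld–Gavarini dual* $\mathbf Y^+\subset Y^+$ is the subalgebra generated by the $\hbar e_{\beta,r}$.

Let $\Psi:T\to V$ be the homomorphism sending $e_{i,r}$ to $x^r\in V_{\alpha_i}$.

**Theorem 1.** *For every $\mathfrak g$ above and every Dynkin diagram:*

1. *$\Psi$ induces an isomorphism of $\mathbb C[\hbar]$-algebras $Y^+\cong W^{\rm reg}$.*
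2. *It restricts to an isomorphism $\mathbf Y^+\cong\mathbf W$. In particular, $\mathbf Y^+$ is independent of all choices.*
3. *The PBW monomials $E$ form a basis of $Y^+$, the $\hbar^{\ell(E)}E$ form a basis of $\mathbf Y^+$, and $Y^+/\hbar Y^+\cong U(\mathfrak n[z])$.*

For the trigonometric version, fix $\tau\in\mathbb C^\times$ such that $c\mapsto q^c:=e^{\tau c}$ is injective on the additive group $\Lambda$ generated by the $c_{ij}$. When $\Lambda=\mathbb Z$, this says that $q$ is not a root of unity. Define $V^q$ as above, with Laurent numerators over $\mathbb C$ and with factors
$$\zeta^q_{ij}(x,y)=\prod_{c\in\Omega_{ij}}\frac{x-q^{-c}y}{x-y}.$$
Define $W^q\subset V^q$ by replacing each shift $x\mapsto x+c\eta$ in the wheels and double wheels by $x\mapsto q^cx$.

**Theorem 2.** *$W^q$ is the subalgebra of $V^q$ generated by the elements $x^r\in V^q_{\alpha_i}$, $i\in I$, $r\in\mathbb Z$.*

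This is a shuffle realization in the sense of [N, §2.2].

## 3. Shuffle products satisfy the conditions

**Lemma 3.** *$W^\flat$ is a subalgebra, and $\Psi(T)\subset W^{\rm reg}$.*

*Proof.* Consider one term of the numerator of $F*G$ on a wheel. Either the cycle lies entirely in $S$ or in $S'$, or some arrow goes from $S$ to $S'$ and contributes a vanishing factor $\tilde\zeta$. No denominator vanishes identically. So $W^\flat$ is a subalgebra, and it contains $\Psi(T)$.

Under the substitution (1), a factor $\zeta$ within a block is independent of $\hbar$, and a factor between blocks is $1+O(\hbar)$. So the elements of $\Psi(T)$ are regular.

It remains to treat a double wheel. The numerator $P$ of the image of a word is the colour symmetrization of a polynomial times $\prod_{a<b}\tilde\zeta_{i_ai_b}(x_a-x_b)$. Let $X$ be the set of variables of colours $i,j,k$ in the double wheel, and let $X'\subset X$ be those of colours $j,k$. Put $c_a=c_{i_at}$. The $t$-variables of the double wheel can be labelled $y_a$ $(a\in X')$ so that on it
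$$y_a=x_a-c_a\eta.\tag{2}$$
Denote the substitution (2) by $\sharp$.

Symmetrize in the $y_a$ first. This writes $P$ as a sum of expressions
$$D^{-1}H\prod_{a\prec b\text{ in }X}\tilde\zeta_{i_ai_b}(x_a-x_b).$$
Here $\prec$ is an order on $X$. The factor $D$ is a product of differences involving variables outside the double wheel, so it is generically nonzero there. The polynomial $H$ is an alternating sum over placements of the $y_a$ in the order, divided by their Vandermonde determinant.

A term of this alternating sum in which some $y_b$ precedes $x_b$ is killed by (2). In every other term, $x_a$ precedes $y_b$ whenever $a\prec b$ in $X'$. After (2), such a term is divisible by
$$\prod_{a\prec b\text{ in }X'}\big(x_a-x_b+(c_a+c_b)\eta\big).$$
The Vandermonde factors become $x_a-x_b+(c_b-c_a)\eta$, and these are coprime to this product. Hence the product divides $H^\sharp$.

Thus each summand of $P^\sharp$ is $D^{-1}$ times a polynomial multiple of $\prod_{a\prec b}\xi_{i_ai_b}(x_a-x_b)$. Here $\xi$ is symmetric in its indices and, in units $\kappa\eta=1$,
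$$\xi_{ij}=z-N,\quad \xi_{jk}=z+1,\quad \xi_{ik}=1,\quad \xi_{jj}=\frac{z^2-4N^2}{z},\quad \xi_{kk}=\frac{z^2-(2N+2)^2}{z}.$$
On the double wheel, the factor for the pair $j(\pm N)$ vanishes. Moreover, some arrow $a\to b$ of the cycle
$$i(0)\to j(-N)\to k(1-N)\to j(2-N)\to\dots\to j(N)\to i(0)$$
has $a\prec b$, and this gives a second vanishing factor. So $P^\sharp$ vanishes there to second order.

The double wheel lies in the two wheels formed by $j(\pm N)$ with $i(0)$ and with $t(0)$. Therefore all first derivatives of $P$ vanish on it, except possibly those in $j(N)$ and $j(-N)$, and these two sum to zero. Differentiating $P^\sharp$ in $j(N)$ shows that they vanish too. ∎

## 4. Recognizing current algebras

**Lemma 4.** *Let $R=\mathbb N$ or $\mathbb Z$. Let $L$ be a Lie superalgebra generated by elements $d_{i,r}$ $(r\in R)$ of parity $|i|$. Suppose that:*

- *(i) $L$ has even derivations $p_{i,r}$ $(r\in R)$ with $p_{i,r}d_{j,s}=\delta_{ij}d_{j,r+s}$;*
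- *(ii) the Serre elements vanish on the $d_{i,0}$;*
- *(iii) $[d_{i,r},d_{j,s}]$ depends on the modes only through their sum;*
- *(iv) so does $[d_{b,r},[d_{b,s},d_{j,s'}]]$, for $b$ black and $j$ equal or adjacent to $b$.*

*Then $e_iz^r\mapsto d_{i,r}$ extends to a homomorphism $\bigoplus_{r\in R}\mathfrak nz^r\to L$.*

*Proof.* By (ii) there is a homomorphism $\mathfrak n\to L$, $x\mapsto x_0$. For a linear form $\lambda$ on $\bigoplus\mathbb C\alpha_i$, put $\lambda_r=\sum_i\lambda(\alpha_i)p_{i,r}$. These derivations commute. By induction on total height we construct elements $x_r$, for $x\in\mathfrak n_\beta$, such that
$$\lambda_rx_s=\lambda(\beta)x_{r+s},\qquad [x_r,y_s]=[x,y]_{r+s}.$$
At a weight $\beta$ of height at least two, it suffices to prove
$$[d_{i,r},y_s]=\lambda_{r+s}[e_i,y]_0\qquad\text{for } y\in\mathfrak n_{\beta-\alpha_i},\ \lambda(\beta)=1.\tag{3}$$
Indeed, we then set $x_r=\lambda_rx_0$, and the two identities follow from the Leibniz and Jacobi identities.

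If $\beta$ is a multiple of $\alpha_i$, then (3) follows from (iii) and (iv). Otherwise choose forms $\lambda',\lambda''$ dual to the pair $\alpha_i,\ \beta-\alpha_i$. Then
$$[d_{i,r},y_s]=\lambda'_r\lambda''_s[e_i,y]_0.$$
This proves (3) when $[e_i,y]=0$. So let $x$ span $\mathfrak n_\beta\neq0$, and put
$$H=\{\lambda:\lambda_rx_0=0\text{ for all }r\}.$$
It suffices to show that $H\supset\beta^\perp$. For then we may replace $\lambda''$ by $\lambda'$ above, which gives $[d_{i,r+s},y_0]$ and hence (3).

Call a decomposition $\beta=\mu+\nu$ *effective* if $[\mathfrak n_\mu,\mathfrak n_\nu]\neq0$. In that case $H\supset\mu^\perp\cap\nu^\perp$. So we are done unless all effective decompositions of $\beta$ span the same plane $\Pi$.

Suppose they do. If $\beta=\mu+\nu$ and $\nu=\nu'+\nu''$ are effective, the Jacobi identity shows that one of $(\mu+\nu')+\nu''$ and $(\mu+\nu'')+\nu'$ is effective. Hence $\nu',\nu''\in\Pi$. By descent, all simple roots in the support of $\beta$ lie in $\Pi$. So the support has two vertices.

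It now suffices to write $x$ as an iterated bracket whose value in $L$ depends only on the sum of the modes. In height two, use (iii). The connected rank two systems are $A_2,B_2,G_2,\mathfrak{sl}(2|1),\mathfrak{osp}(1|4),\mathfrak{osp}(3|2)$. They leave the following cases, up to scalars and labelling.

- $\beta=2\alpha_i+\alpha_j$ with $i$ black. Use (iv).
- $\beta=2\alpha_i+\alpha_j$ or $3\alpha_i+\alpha_j$ with $i$ white. Then $x=[e_i,[e_i,y]]$.
- $\beta=2\alpha_i+2\alpha_j$ or $3\alpha_i+2\alpha_j$, where $\beta-\alpha_i$ is not a root. Then $x=[e_j,[y,e_i]]$ with $[e_j,y]=0$.

In the last two cases $x=[x',[x'',x''']]$ with $[x',x'']=0$. By induction,
$$[x'_r,[x''_s,x'''_{s'}]]=\pm[x''_s,[x'_r,x'''_{s'}]].$$
This element depends only on $(r,s+s')$, and also only on $(s,r+s')$. So it depends only on $r+s+s'$. ∎

## 5. Contour operators

Let $\bar V=V/\hbar V$, and let $\hat V$ be its version with Laurent numerators. Since $\hbar F\in W$ implies $F\in W$ for $F\in V$, the image of $W$ in $\bar V$ is $\bar W=W/\hbar W$. Let $\hat W,\hat W^\flat\subset\hat V$ be obtained from the images of $W,W^\flat$ by inverting the product of all variables.

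For $r\in\mathbb Z$, define operators acting on $\hat V$ from the right:
$$(F\cdot d_{i,r})_w(x)=\text{the coefficient of }y^{-1}\text{ in }y^rF_{iw}(y,x)\text{ expanded at }y=\infty.$$
They preserve $\bar V$, $\hat W$ and $\hat W^\flat$, because vanishing conditions not involving $y$ pass to the coefficients. For $F$ in $n$ variables,
$$F\cdot d_{i_1,r_1}\cdots d_{i_n,r_n}=\oint_{|x_1|>\dots>|x_n|}F_{i_1\dots i_n}\prod_a\frac{x_a^{r_a}\,dx_a}{2\pi\sqrt{-1}}.\tag{4}$$
These numbers determine $F$.

We shall use the following observation, and its analogue for $\hat W^\flat$:

$(*)$ *A polynomial of weight $\beta$ in the $d_{i,r}$ that kills $\hat W_\beta$ kills all of $\hat W$.*

To see this, apply the polynomial, followed by any word of weight $\gamma$, to $F\in\hat W_{\beta+\gamma}$. Integrating the innermost $|\gamma|$ variables first in (4) produces an element of $\hat W_\beta$.

Let $\operatorname{ord}F$ be the order of $F(u+\varepsilon v_1,\dots,u+\varepsilon v_n)$ at $\varepsilon=0$, for generic $u,v$.

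**Lemma 5.** *Let $F\in\hat V_\beta$ and $n=|\beta|$. If $\operatorname{ord}F>1-n$, then every Lie polynomial of weight $\beta$ in the $d_{i,r}$ kills $F$. If $\operatorname{ord}F\ge1-n$, then the value on $F$ of a Lie monomial of weight $\beta$ depends on its modes only through their sum.*

*Proof.* It suffices to treat left-normed monomials. By supersymmetry, each bracket is a difference of two contours with the same integrand. Hence
$$F\cdot[\dots[d_{i_1,r_1},d_{i_2,r_2}],\dots,d_{i_n,r_n}]=(-1)^{n-1}\operatorname*{res}_{x_1=0}\ \operatorname*{res}_{x_n=x_1}\cdots\operatorname*{res}_{x_2=x_1}F_{i_1\dots i_n}\prod_a x_a^{r_a}.$$
Each diagonal residue raises the order by at least one, and a nonzero function of one variable has order zero. This gives the first claim. The second follows because the difference of two monomials of equal degree has positive order. ∎

This proof applies to any supersymmetric family with poles only on the diagonals and the coordinate hyperplanes.

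Let $\tilde{\mathfrak n}$ act on $\hat V$ through $e_i\mapsto d_{i,0}$. Normalize the opposite Chevalley generators by $[f_k,e_j]=\delta_{kj}h_k$ and $[h_k,e_j]=c_{kj}e_j$. Then $\operatorname{ad}f_k$ maps elements of $\tilde{\mathfrak n}$ of height at least two into $\tilde{\mathfrak n}$, and it preserves $\mathfrak r$.

Put $\{e_k,F\}=\hbar^{-1}[\Psi(e_{k,0}),F]\bmod\hbar$. Explicitly,
$$\{e_k,F\}_w=\sum_{p:\,i_p=k}(-1)^{|k|(|i_1|+\dots+|i_{p-1}|)}F_{w\setminus p}\sum_{a\ne p}\frac{c_{ki_a}}{x_p-x_a}.\tag{5}$$
This operation preserves $\hat W^\flat$, since the proof that $W^\flat$ is a subalgebra also applies to Laurent numerators.

**Lemma 6.** *If $s\in\tilde{\mathfrak n}_\beta$, $|\beta|\ge2$ and $F\in\hat V_{\beta-\alpha_k}$, then $\{e_k,F\}\cdot s=F\cdot[f_k,s]$.*

*Proof.* Insert (5) into (4). Integration in $x_p$ replaces the last sum by $\sum_{a>p}c_{ki_a}$. This is the formula for the action of $f_k$ on the word $e_{i_1}\cdots e_{i_n}v_0$ in the free Verma module of weight zero. Finally, $f_ks\,v_0=[f_k,s]v_0$. ∎

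**Lemma 7.** *If $M\in\tilde{\mathfrak n}_\beta$ satisfies $\Psi(M(e_{\bullet,0}))=0$, then $M\in\mathfrak r$.*

*Proof.* Write $M=\sum a_w[e_{i_1},[\dots,[e_{i_{n-1}},e_{i_n}]]]$. Put
$$G=\sum a_w\{e_{i_1},\{\dots,\{e_{i_{n-1}},x^{-1}\}\}\},$$
where $x^{-1}$ has colour $i_n$. Each term of $G$ is a constant times some $x_a^{-1}$ times $n-1$ reciprocals of differences. Replacing every $x_a^{-1}$ by $1$ gives $\hbar^{1-n}\Psi(M(e_{\bullet,0}))\bmod\hbar$, which is zero. So $\operatorname{ord}G>1-n$, and $G\cdot s=0$ for all $s\in\tilde{\mathfrak n}_\beta$.

On the other hand, Lemma 6 and the invariance of the bilinear form of $\mathfrak g$ give
$$G\cdot s=-\sum a_w\big(f_{i_n},[f_{i_{n-1}},\dots,[f_{i_1},s]]\big)=\pm\big(M(f_\bullet),s\big).$$
The last sign comes from reversing a Lie monomial, and depends only on $\beta$. The form pairs opposite root spaces perfectly. So $M(f_\bullet)=0$ in $\mathfrak g$, which means $M\in\mathfrak r$. ∎

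## 6. The upper bound

**Proposition 8.** *Every Serre element kills $\hat W$.*

*Proof.* Let $\mathfrak k^\flat\subset\mathfrak k$ be the annihilators of $\hat W^\flat$ and $\hat W$ in $\tilde{\mathfrak n}$. They are graded ideals. By $(*)$ and Lemma 6, $\mathfrak k^\flat$ is stable under every $\operatorname{ad}f_k$.

Write $\bar P=P|_{\hbar=0}$. If $P$ vanishes on a locus $x_a=u+p_a\eta$, then $\operatorname{ord}\bar P\ge1$. Let $\beta$ be a weight from the table and let $n=|\beta|$.

**Step 1: types S0–S2.** We show that $\operatorname{ord}F>1-n$ on $\hat W^\flat_\beta$. By Lemma 5 this gives $\tilde{\mathfrak n}_\beta\subset\mathfrak k^\flat$.

In type S0 there is no pole. In type S1 with $i$ white, use the wheel $j\to i\to\dots\to i\to j$. In type S2, use the wheel
$$k(0)\to t(-N)\to j(1-N)\to t(2-N)\to\dots\to t(N)\to k(0).$$
In both cases $\operatorname{ord}\bar P\ge1$ and $\sum_{a<b}m_{i_ai_b}=n-1$. For S2 this sum is $(N+1)^2-\binom{N+1}2-\binom N2=2N+1$.

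In type S1 with $i=b$ black, $\beta=3\alpha_b+\alpha_j$ and the denominator has degree $6$. We need $\operatorname{ord}\bar P\geq4$. Expand $P$ in powers of the mean of the three $b$-variables, with translation-invariant coefficients. Wheels are homogeneous and translation-invariant. So it suffices to show that a homogeneous translation-invariant numerator of degree at most $3$ in $W^\flat_\beta$ is zero.

Set $c_{bb}\eta=1$ and translate so that $\prod_a(z-x_a)=z^3+\sigma_2z+\sigma_3$. Let $y$ be the $j$-variable. The wheel $b\to b\to b\to b$ is the locus $\sigma_2=-1$, $\sigma_3=0$. So the numerator is a linear combination of
$$\sigma_2+1,\qquad y(\sigma_2+1),\qquad\sigma_3 .$$
On the wheel $b\to j\to b\to b$, the $x_a$ are $y+1,\ y-1,\ -2y$. The three polynomials become $-3y^2$, $-3y^3$ and $2y^3-2y$. These are linearly independent, so the numerator is zero.

**Step 2: fusion at a grey vertex $t$.** Take a set $X$ of variables with colours other than $t$. Let $X'\subset X$ be those whose colour is adjacent to $t$. Give each $a\in X'$ a partner $y_a$ of colour $t$, and let $\gamma$ be the total weight of all these variables. Define $P^\sharp$ by (2), and put
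$$\mu=\sum_{a<b\text{ in }X}m_{i_ai_b}+\binom{|X'|}2.$$

*Claim. If $\operatorname{ord}\overline{P^\sharp}\ge\mu+2-|X|$ for every numerator in $W_\gamma$, then $\tilde{\mathfrak n}_\gamma\subset\mathfrak k$. The same holds for $W^\flat$ and $\mathfrak k^\flat$.*

The ideal generated by the $e_i$ with $i\neq t$ is generated as a Lie algebra by the $(\operatorname{ad}e_t)^re_i$. Modulo the relations S0, we have $(\operatorname{ad}e_t)^2=0$, and $[e_i,e_t]=0$ for nonadjacent $i$. Put $e'_i=[e_i,e_t]$ for adjacent $i$, and $e'_i=e_i$ for the other $i\ne t$. Counting the letters $t$ shows that, modulo S0, $\tilde{\mathfrak n}_\gamma$ is spanned by Lie monomials of length $|X|$ in the $e'_i$.

The operator $[e_i,e_t]$ takes minus the residue at $y_a=x_a$ and then integrates in $x_a$. So words in the $e'_i$ act on $F$ by the integrals (4) of the supersymmetric family
$$\Big(\prod_{a\in X'}-\operatorname*{res}_{y_a=x_a}\Big)F=\frac{\pm\,\overline{P^\sharp}}{\prod_{a<b\text{ in }X}(x_a-x_b)^{m_{i_ai_b}}\prod_{a<b\text{ in }X'}(x_a-x_b)} .$$
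The last product comes from the factors $(y_a-y_b)/\big((x_a-y_b)(x_b-y_a)\big)$. This family has order greater than $1-|X|$, and dividing by monomials does not change the order. The claim follows as in Lemma 5.

**Step 3: the claim applies in types S3–S6.** Take for $X$ the variables of $\beta$ with colour other than $t$. The data are:

| Type | $\gamma$ | $\lvert X\rvert$ | $\mu$ | Order required |
|---|---|---|---|---|
| S3 | $\beta+\alpha_t$ | $2$ | $2$ | $2$ |
| S4 | $\beta+\alpha_t$ | $3$ | $4$ | $3$ |
| S5 | $\beta+\alpha_t$ | $4$ | $5$ | $3$ |
| S6 | $\beta$ | $2N+2$ | $2N^2+2N+1$ | $2N^2+1$ |

Suppose distinct $a,b\in X'$ satisfy $-(c_a+c_b)\in\Omega_{i_ai_b}$. The wheel $y_a\to x_a\to x_b\to y_a$, and the one with $a,b$ exchanged, show that $P^\sharp$ is divisible by
$$(x_a-x_b)^2-(c_a+c_b)^2\eta^2.$$
This applies to the unique pair in S3, and to all pairs of equal colour in S4–S6. Let $C$ be the product of these factors. Its degree is $2$ in types S3–S5 and $2N^2$ in type S6.

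This settles S3. In the other types it suffices to find a locus $x_a=u+p_a\eta$ on which $P^\sharp/C$ vanishes.

- **S4.** At $b(-1),b(1),k(0)$ we have $C\ne0$. But $P^\sharp=0$ there, by the wheel
$$k(0)\to t(-3)\to b(-1)\to b(1)\to t(3)\to k(0).$$
- **S5.** At $i(0),j(-2),j(2),k(0)$ we have $C\neq0$. But $P^\sharp=0$ there, by the wheel
$$k(0)\to t(3)\to j(2)\to i(0)\to j(-2)\to t(-3)\to k(0).$$
- **S6.** On the double wheel exactly one linear factor of $C$ vanishes, while $P^\sharp$ vanishes to second order.

Thus $\tilde{\mathfrak n}_\beta\subset\mathfrak k$ in type S6, and $\tilde{\mathfrak n}_{\beta+\alpha_t}\subset\mathfrak k^\flat$ in types S3–S5.

**Step 4: lowering.** We show by induction on height that a Serre element $s$ of type S3, S4 or S5 lies in $\mathfrak k^\flat$. The element $[f_t,s]\in\mathfrak r$ lies in the ideal generated by Serre elements of smaller height. None of these has type S6, since $|\beta|\le6$. So $[f_t,s]\in\mathfrak k^\flat$. Also $[e_t,s]\in\mathfrak k^\flat$ by Step 3. Therefore
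$$(\alpha_t,\beta)\,s=[f_t,[e_t,s]]+[e_t,[f_t,s]]\in\mathfrak k^\flat .$$
In the three cases $(\alpha_t,\beta)$ equals $-c_{ij}$, $\kappa$ and $\kappa$, so it is nonzero. ∎

Grade $V$ by homogeneity of the functions $F_w$, with $\deg x_a=\deg\hbar=1$. Let $\pi(\beta,D)$ be the number of PBW monomials $e_{\beta_1,r_1}\cdots e_{\beta_\ell,r_\ell}$ of weight $\beta$ with $\sum_a(r_a+1)=D$.

**Corollary 9.** *The part of $\bar W_\beta$ of degree $D-|\beta|$ has dimension at most $\pi(\beta,D)$.*

*Proof.* We check the hypotheses of Lemma 4 for the operators $d_{i,r}$ on $\hat W$. For (i), take the commutator with multiplication by the $r$-th power sum in the variables of colour $i$. Proposition 8 is (ii).

In two variables $\operatorname{ord}F\geq-1$. In the weights occurring in (iv), the denominator has degree $3$, and the two black wheels of Step 1 give $\operatorname{ord}F\geq-2$. So Lemma 5 and $(*)$ give (iii) and (iv). Hence $\hat W$ is a right module over $\mathfrak n[z,z^{-1}]$.

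An element $F\in\bar W_\beta$ is determined by the functional $y\mapsto F\cdot y$ on $U(\mathfrak n[z,z^{-1}])_\beta$. This functional kills every word ending in some $d_{i,r}$ with $r\ge0$, because a polynomial has no residue. So it factors through
$$U(\mathfrak n[z,z^{-1}])\big/U(\mathfrak n[z,z^{-1}])\,\mathfrak n[z]\ \cong\ U(z^{-1}\mathfrak n[z^{-1}]).$$
If $\deg F=D-|\beta|$, then (4) vanishes unless $\sum r_a=-D$. The corresponding graded piece on the right has dimension $\pi(\beta,D)$. ∎

## 7. Proof of Theorem 1

For regular $F$, let $\lim_BF$ denote the value of (1) at $\hbar=0$. For now, regard the PBW monomials as elements of $T$.

**Lemma 10.** *If $y$ is a nontrivial $\mathbb C$-linear combination of PBW monomials of weight $\beta\neq0$, then $\lim_B\Psi(y)\ne0$ for some $B$.*

*Proof.* We use the standard coproduct argument. Let $A^0$ be the $\mathbb C$-algebra generated by the $\Psi(e_{i,0})$ at $\hbar=1$. Define a homomorphism to the graded tensor power by
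$$\mathrm{ev}:T\to(A^0)^{\otimes\ell}[u_1,\dots,u_\ell],\qquad \hbar\mapsto0,\qquad e_{i,r}\mapsto\sum_{m=1}^\ell u_m^r\,\Psi(e_{i,0})^{(m)}.$$
The component of $\mathrm{ev}(y)$ at the words $(w_1,\dots,w_\ell)$ is $\lim_B\Psi(y)_{w_1\cdots w_\ell}$, where the blocks are these subwords. Indeed, in the limit $x_a^r$ becomes $u_{B(a)}^r$ and the factors $\zeta$ between blocks become $1$. The factors within blocks give the products in $A^0$.

We have $\mathrm{ev}(e_{\gamma,r})=\sum_mu_m^ra_{\gamma,r}^{(m)}$, where $a_{\gamma,r}\in A^0_\gamma$ is nonzero by Lemma 7. The vectors $u^ra_{\gamma,r}\in A^0[u]$ are linearly independent.

Let $\ell$ be the largest length of a monomial occurring in $y$. Keep the part of $\mathrm{ev}(y)$ in which every tensor factor has nonzero weight. Shorter monomials contribute nothing. Those of length $\ell$ give distinct supersymmetrized tensor products of the $u^ra_{\gamma,r}$, and these are linearly independent. ∎

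It follows that the $\Psi(E)$ are linearly independent over $\mathbb C[\hbar]$: divide a relation by the largest possible power of $\hbar$ and apply the lemma. Let $A$ be their $\mathbb C[\hbar]$-span.

**A basis of $\mathbf W$.** Since $\bar V$ is supercommutative, $\Psi(e_{\beta,r})$ is divisible by $\hbar^{|\beta|-1}$. By Lemma 3, the elements $\hbar^{\ell(E)}\Psi(E)$ therefore lie in $\mathbf W$. Their $\mathbb C[\hbar]$-span has dimension $\sum_{D'\le D}\pi(\beta,D')$ in weight $\beta$ and degree $D$. By Corollary 9, the corresponding part of $\mathbf W$ has at most this dimension. Hence
$$\text{the elements }\hbar^{\ell(E)}\Psi(E)\text{ form a basis of }\mathbf W.\tag{6}$$

**The image of $\Psi$.** We have $A\subset\Psi(T)\subset W^{\rm reg}$, and (6) gives $W\subset A[\hbar^{-1}]$. Suppose $F\in W^{\rm reg}_\beta\setminus A$. Then $\hbar^mF\in A\setminus\hbar A$ for some $m\geq1$. Regularity of $F$ gives $\lim_B\hbar^mF=0$ for all $B$, which contradicts Lemma 10. Thus
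$$A=\Psi(T)=W^{\rm reg}.\tag{7}$$

**The relations hold in $V$.** The map $\Psi$ takes $p_{i,r}$ to multiplication by a power sum. So its kernel is stable under the derivations.

For $c_{ij}=0$, relation (Y1) is clear. Otherwise it follows from
$$(z-c_{ij}\eta)\zeta_{ij}(z)=(z+c_{ij}\eta)\zeta_{ij}(-z).$$

For (Y3), put $x_{pq}=x_p-x_q$. Expanding the shuffle products, both sides of the three relations have the respective images
$$2ax_{12},\qquad \frac{4a^2(x_{12}^2+x_{13}^2+x_{23}^2-6a^2)}{x_{12}x_{13}x_{23}},\qquad -\frac{4a^2(x_{13}+x_{23})^2}{x_{12}x_{13}x_{23}}$$
at the words $bb$, $bbb$ and $bbj$.

For (Y2), let $s$ be a Serre element of weight $\beta$. Then $\hbar\Psi(s(e_{\bullet,0}))$ lies in $\mathbf W_\beta$ and has degree one. By (6) it vanishes if $\beta$ is not a root. If $\beta$ is a root, then $\Psi(s(e_{\bullet,0}))=\lambda\Psi(e_{\beta,0})$ for some $\lambda\in\mathbb C$. Since $s\in\mathfrak r$, Lemma 7 forces $\lambda=0$.

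So $\Psi$ factors through $Y^+$.

**The PBW monomials span $Y^+$.** We apply Lemma 4 with $R=\mathbb N$ to the Lie superalgebra generated by the $e_{i,r}$ in $Y^+/\hbar Y^+$. Only (iii) for $i=j=b$ black, and (iv), need checking.

Encode $b_rb_s$ by $u^rv^s$. Modulo $\hbar$, the first relation (Y3) is $(u-v)^2$, and the derivations produce all its symmetric multiples. These are all the symmetric polynomials vanishing at $u=v$. This gives (iii).

For (iv), with $j$ equal or adjacent to $b$, put
$$U(r,s)=[b_{r+1},[b_0,j_s]]-[b_r,[b_0,j_{s+1}]].$$
We must show that $U=0$. The last two relations (Y3) give $U(0,0)=0$. If $j\ne b$, then
$$p_{j,1}U(r,s)=U(r,s+1),\qquad (p_{b,1}-p_{j,1})U(r,s)=U(r+1,s).$$
If $j=b$, subtract the Jacobi identities with modes $(r+1,0,s)$ and $(r,1,s)$. This gives $U(r,s)=U(0,r+s)$, and hence $p_{b,1}U(0,s)=3U(0,s+1)$. In both cases $U=0$.

Thus $Y^+/\hbar Y^+$ is a quotient of $U(\mathfrak n[z])$, so it is spanned by the PBW monomials. The algebra $Y^+$ is $\mathbb N$-graded by $\deg e_{i,r}=r$ and $\deg\hbar=1$. By induction on degree, the PBW monomials span $Y^+$.

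Their images are linearly independent, so they form a basis and $\Psi$ is injective on $Y^+$. Now (7) gives part 1. We have $\Psi(\mathbf Y^+)\subset\mathbf W$ by Lemma 3 and the divisibility noted above, so (6) gives part 2. Part 3 follows. ∎

**Remark.** The upper bound used only the double wheels and the wheels named in Section 6, which have at most eight variables. This finite list of conditions therefore already defines $W$.

## 8. Proof of Theorem 2

We compare completions, in the spirit of [GTL]. Fix $\beta$, and let $\Sigma$ be the group of colour-preserving permutations. Put
$$\mathcal P=\mathbb C[u_1,\dots,u_n],\qquad \mathcal P^q=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}].$$
Specialize $\eta=\tau$. Let $J\subset\mathcal P$ be the intersection of the ideals of the wheels and the squares of the ideals of the double wheels. Define $J^q\subset\mathcal P^q$ in the same way.

Every element of $J^\Sigma$ homogenizes to a numerator in $W_\beta$. So Theorem 1 gives
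$$J^\Sigma=\sum_{\prec}\operatorname{Sym}_\Sigma\Big(\mathcal P\prod_{a\prec b}\tilde\zeta_{i_ai_b}(u_a-u_b)\Big),\tag{8}$$
where the sum runs over all orders of the variables. Theorem 2 is the same equality for $J^q$, $\mathcal P^q$ and $\tilde\zeta^q_{ij}=(x-y)^{m_{ij}}\zeta^q_{ij}$. Its two sides are ideals of $(\mathcal P^q)^\Sigma$. So it suffices to compare their completions at each $\Sigma$-orbit $O\subset(\mathbb C^\times)^n$.

By the assumption on $\tau$, there is a set-theoretic logarithm on $\mathbb C^\times$ with $\log(q^cx)=\log x+\tau c$ for all $c\in\Lambda$. It lifts $O$ bijectively to an orbit $O'\subset\mathbb C^n$. The substitution $x_a=e^{u_a}$ identifies the completion of $\mathcal P^q$ along $O$ with that of $\mathcal P$ along $O'$, equivariantly for $\Sigma$.

In this ring, $x_b-q^cx_a$ and $u_b-u_a-\tau c$ differ by a unit for every $c\in\Lambda$. So the ideals of corresponding wheels and double wheels agree, and $\tilde\zeta^q$ and $\tilde\zeta$ differ by units. Completion commutes with images, finite intersections and $\Sigma$-invariants of finitely generated modules. The desired equality at $O$ is therefore the completion of (8) at $O'$. ∎

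## 9. The whole Yangian

Put $g_{ij}(z)=\zeta_{ij}(z)/\zeta_{ij}(-z)$ and $h_i(z)=1+\hbar\sum_{r\ge0}h_{i,r}z^{-r-1}$. Let $\sigma$ raise the mode of a generator by one. Let $\tilde Y$ be generated by the $e_{i,r}$, the $f_{i,r}$ and commuting even elements $h_{i,r}$, subject to $[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s}$ and
$$h_i(z)e_{j,r}=\big(g_{ij}(z-\sigma)e_{j,r}\big)h_i(z),\qquad f_{j,r}h_i(z)=h_i(z)\big(g_{ij}(z-\sigma)f_{j,r}\big).$$
These two relations are expanded at $z=\infty$ and divided by $\hbar$. Unless $i=j$ is black, they are the usual Drinfeld relations.

There is an anti-automorphism of $\tilde Y$ that exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $h_{i,r}$. Let $Y_\hbar(\mathfrak g)$ be the quotient of $\tilde Y$ by the relations of $Y^+$ and their images under it.

**Corollary 11.** *Multiplication gives an isomorphism of $\mathbb C[\hbar]$-modules*
$$(Y^+)^{\rm op}\otimes Y^+\otimes Y^0\cong Y_\hbar(\mathfrak g),\qquad Y^0=\mathbb C[\hbar][h_{i,r}].$$

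*Proof.* The relations of $\tilde Y$ rewrite every word in the order $f,e,h$. The overlaps $hhe$ and $hhf$ resolve because the operators $g_{ij}(z-\sigma)$ commute. The overlap $hef$ resolves because $[e_{j,r},f_{j,s}]$ depends only on $r+s$, so that $g$ and $g^{-1}$ cancel. By the diamond lemma, $\tilde Y=T^{\rm op}\otimes T\otimes Y^0$.

By Theorem 1, the ideal of relations of $Y^+$ is $K=\ker\Psi$. Moving $h_i(z)$ past $y\in T$ multiplies $\Psi(y)$ by $\prod_ag_{ii_a}(z-x_a)$. So $Y^0K\subset KY^0$. For $y\in T_\beta$, the Leibniz rule gives
$$(\Psi\otimes1)\big(\hbar[y,f_{i,s}]\big)_w=\pm\operatorname*{res}_{z=\infty}\ \frac{z^s\,\Psi(y)_{iw}(z,x)}{\prod_a\zeta_{ii_a}(x_a-z)}\otimes h_i(z),$$
with a sign depending only on $\beta$ and $i$. Indeed, for a word $y$ both sides are sums over its letters of colour $i$, with one factor $g$ for each later letter. Hence $[K,f_{i,s}]\subset KY^0$.

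So $T^{\rm op}\otimes K\otimes Y^0$ is a two-sided ideal. By the anti-automorphism, so is $K^{\rm op}\otimes T\otimes Y^0$. The quotient by their sum is $Y_\hbar(\mathfrak g)$. ∎
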